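\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Log Smooth Varieties \\ without Smoothable Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a projective $d$-semistable surface $X_0$ which is not the image of any degeneration of irreducible complete varieties. Thus the obstruction to smoothing a log smooth variety cannot, in general, be removed by alterations. The reason is topological: the Kato--Nakayama fiber of $X_0$ receives no map of non-zero degree from a compact complex surface. Moreover, no subgroup of finite index in its fundamental group is K\"ahler or quasi-projective. The proof combines Siu's rigidity theorem with a failure of Desargues' theorem over the log point.
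\end{abstract}

\section{Introduction}

A classical way to construct a smooth complex variety is to glue simpler varieties along divisors and to deform the result. Friedman showed in \cite{Friedman} that a normal crossing variety must be \emph{$d$-semistable} in order to be the central fiber of a semistable degeneration. For projective Calabi--Yau and Fano varieties, this condition is also sufficient, see \cite{KawNam,CLM,FP} and \cite{Tziolas}. The methods now reach far beyond normal crossings, see \cite{FFR,FeltenBook,FZ}. For general varieties, the condition is not sufficient, as Persson--Pinkham showed in \cite{PP}.

Many defects of a variety disappear after passing to a variety which covers it. Chow's lemma, resolution of singularities, and semistable reduction are theorems of this kind. In this paper, we prove that there is no such theorem for smoothability.

\subsubsection*{Our Setup: Smoothing after a Cover}

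We work over $\CC$, and (co)homology has rational coefficients unless we say otherwise. By \cite[Thm.~11.7]{Kato}, a normal crossing variety $X_0$ is $d$-semistable if and only if it carries a log structure of semistable type over $S_0=\Spec(\NN\to\CC)$. Felten proved in \cite[Thm.~1.1]{Felten} that its log smooth deformations over Artin $\CC[[t]]$-algebras correspond to the gauge equivalence classes of solutions of
\begin{equation}\label{MC}
 d\eta+\tfrac12[\eta,\eta]+\ell=0
\end{equation}
in a $\CC[[t]]$-linear predifferential graded Lie algebra $L^\bullet_{X_0/S_0}$. A formal smoothing is a solution over $\CC[[s]]$ for a base change $t\mapsto\tau(s)\neq0$. The curvature $\ell$ may prevent its existence. We ask:
\begin{quote}
 \emph{Is every projective $d$-semistable variety the image of a connected variety which can be smoothed?}
\end{quote}
A positive answer would give a way to deduce theorems on log smooth varieties from theorems on degenerations. Hodge theory does not tell the two apart. Namely, a projective $d$-semistable variety with smooth components has polarized limit mixed Hodge structures whether it is smoothable or not, see \cite{Steenbrink,Fujisawa}.

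The topology of the would-be smoothing is always available as well. It is the fiber $M$ of the map $X_0^{\log}\to S^1$ of Kato--Nakayama spaces \cite{KN}, and it is constant in log smooth families by \cite{NO}. We only need the case of two smooth surfaces $Z$ and $V$ glued along a smooth curve $D$. Here $d$-semistability means $N_{D/Z}\otimes N_{D/V}\cong\cO_D$. The closed oriented $4$-manifold $M$ is obtained by removing tubular neighborhoods of $D$ from $Z$ and $V$ and identifying the two boundary circle bundles. Collapsing the circles gives a map
$$\kappa:M\to X_0,\qquad \kappa_*[M]=[Z]+[V]\in H_4(X_0)=\QQ[Z]\oplus\QQ[V].$$

\subsubsection*{The Main Result: No Cover Can Be Smoothed}

By a \emph{test manifold}, we mean a connected complex manifold which is either compact K\"ahler or quasi-projective. Its dimension is arbitrary.

\begin{thm}\label{main}
 There is a $d$-semistable projective surface $X_0=Z\cup_DV$ with two smooth components and ample dualizing sheaf such that the following holds.
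 \begin{enumerate}
  \item[(1)] Let $U$ be a test manifold or any connected compact complex surface. For every continuous map $U\to X_0$, the image of $H_4(U)$ is contained in $\QQ[Z]$ or in $\QQ[V]$. In particular, every continuous map $U\to M$ is zero on $H_4$.
  \item[(2)] Let $U$ be a test manifold. No homomorphism $\pi_1(U)\to\pi_1(M)$ induces an injection on $H^2$. In particular, no subgroup of finite index in $\pi_1(M)$ is isomorphic to $\pi_1(U)$ or to a retract of it.
 \end{enumerate}
\end{thm}

This answers the question in the negative. The cover may have any dimension and any singularities, and it need not respect log structures.

\begin{cor}\label{no-cover}
 Let $Y_0$ be a proper scheme such that $(Y_0)_{\mathrm{red}}$ admits a surjective morphism to $X_0$.
 \begin{enumerate}
  \item[(1)] $Y_0$ is not a fiber of a proper flat family over a smooth connected algebraic curve with irreducible general fiber.
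  \item[(2)] If $Y_0$ is a connected normal crossing surface with a log structure of semistable type, then there is an $N$ such that equation \eqref{MC} for $L^\bullet_{Y_0/S_0}$ has a solution over $A$ only if $t^N=0$ in $A$. Thus $Y_0$ has no formal smoothing, algebraizable or not.
 \end{enumerate}
\end{cor}

Nodal curves are smoothable, so the dimension of $X_0$ is minimal. From dimension two on, such varieties lie over every smooth projective variety.

\begin{cor}\label{cofinal}
 Every smooth projective variety of dimension $n\geq2$ is the image, under a finite morphism, of a connected projective $d$-semistable variety which maps onto $X_0$.
\end{cor}

The closest earlier result is the theorem of van Dobben de Bruyn \cite{vDdB} that some smooth projective surfaces in characteristic $p$ are not dominated by any smooth proper variety which lifts to characteristic $0$. Corollary~\ref{no-cover} is its analog with $t$ in place of $p$. We take from \cite{vDdB} the principle that an obstruction which passes to covers should come from maps \emph{out of} the variety. The obstruction there comes from supersingular Jacobians, and ours is of a different nature.

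Topological obstructions to smoothing a given surface are known. E.g.~Gompf's sum \cite{Gompf} of an elliptic surface with $\PP^2$ along a $(-4)$-section and a conic violates Noether's inequality. However, this says nothing about covers. Manifolds which are not dominated by K\"ahler manifolds go back to Carlson--Toledo \cite{CT}, and there are symplectic ones by \cite{FinePanov}. What is new here is that such a manifold arises from a projective log smooth variety.

Incidence theorems are a familiar source of obstructions. They are used by Vakil \cite{Vakil} together with abelian covers, and by Keel--Tevelev \cite{KT} for degenerate hyperplane arrangements. Ruberman--Starkston \cite{RS} break a forced incidence to obtain symplectic line arrangements which are not complex. The surfaces which we glue are Hirzebruch's Kummer covers \cite{Hirzebruch}, whose rigidity under deformations is studied by Bauer--Catanese in \cite{BC}.

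\subsubsection*{The Strategy of the Proof}

\textbf{Breaking Desargues' theorem.} In a Desargues configuration, three lines are forced to meet in a point $o$. We blow up $o$ and attach a second plane along the exceptional curve. In this plane, we continue the lines so that the first meets the other two in \emph{distinct} points $p$ and $p'$. The components $Z$ and $V$ are Kummer covers of the two planes.

\textbf{From topology to holomorphic maps.} The Kummer cover of a complete quadrangle is a ball quotient, so $X_0$ has many morphisms to ball quotients. If a K\"ahler manifold $Y$ dominates $X_0$ topologically, then Siu's theorem turns them into holomorphic maps from $Y$. Each of these gives a map $Y\to\PP^2$.

\textbf{Recovering the plane.} We show that all these maps agree up to projective transformations. This places the whole configuration, including $p$ and $p'$, in a single complex plane. There Desargues' theorem holds, so $p$ and $p'$ become equal. This kills a class in $H^2(X_0)$ whose square is non-zero on $V$.

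\subsubsection*{Outlook}

Corollary~\ref{no-cover} does not treat non-algebraic smoothings of covers of dimension at least three. Furthermore, our method needs a large fundamental group. We do not know if every simply connected projective $d$-semistable variety has a smoothable cover.

\section{Kummer Covers of Line Arrangements}\label{kummer-sec}

In this section, we recall Hirzebruch's construction for the exponent $5$. We fix a linear form for each line in $\PP^2$ and denote both by the same letter. For a finite set $\A$ of at least three lines, we set
$$\overline K(\A):=\Big\{(\zeta_m)_{m\in\A}\in\PP^{|\A|-1}\ \Big|\ \sum\lambda_m\zeta_m^5=0\ \text{ whenever }\ \sum\lambda_m m=0\Big\}.$$
This depends only on the linear relations among the forms. If the lines are concurrent, it is a smooth connected curve of genus at least $6$, which we denote by $F(\A)$. It is finite over the pencil $\PP^1$ of lines through the common point.

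Now assume that the lines are not concurrent. Let $\A_x\subset\A$ be the set of lines through a point $x$, and call $x$ \emph{multiple} if $|\A_x|\geq3$. Let $W(\A)$ be the blow-up of $\PP^2$ in the multiple points, and let $\Delta(\A)\subset W(\A)$ be the reduced preimage of the union of the lines. We write $H$ for the class of a line and $E_x$ for the exceptional curves. We use the following facts from \cite{Hirzebruch,BHH}; see also \cite{BC}.

\begin{itemize}
 \item[(K1)] $\overline K(\A)$ is an irreducible normal surface, smooth except over the multiple points. At a point over a multiple point $x$, the coordinates $\zeta_m$ with $m\in\A_x$ identify it locally with the affine cone over $F(\A_x)$.
 \item[(K2)] Blowing up the vertices gives a smooth projective surface $K(\A)$. The exceptional curves over $x$ are copies of $F(\A_x)$ with normal bundle $\cO(-1)$. The map $K(\A)\to W(\A)$ is a finite Galois cover of degree $5^{|\A|-1}$. It is \'etale outside $\Delta(\A)$ and has ramification index $5$ along every component of $\Delta(\A)$.
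 \item[(K3)] If $\A$ consists of the six lines joining four points in general position, then the universal cover of $K(\A)$ is the unit ball in $\CC^2$.
\end{itemize}

Forgetting coordinates gives a morphism $K(\A)\to K(\C)$ for every non-concurrent subset $\C\subset\A$. Indeed, $W(\A)\to W(\C)$ is a morphism, $K(\A)$ is normal, and $K(\C)$ is finite over $W(\C)$. In the same way, a subset $\C\subset\A_x$ with $|\C|\geq3$ gives a morphism $K(\A)\to F(\C)$ which lifts the projection from $x$. On an exceptional curve over $x$, it is the forgetful map $F(\A_x)\to F(\C)$.

\section{A Non-Desarguesian Log Smooth Surface}\label{constr-sec}

We choose a general Desargues configuration $o,a_i,b_i,c_i$ ($i=1,2,3$) in $\PP^2$ and four further general points $r_1,\dots,r_4$. Thus the collinear triples among these $14$ points are exactly
$$\{o,a_i,b_i\},\qquad\{a_i,a_j,c_k\},\qquad\{b_i,b_j,c_k\},\qquad\{c_1,c_2,c_3\}$$
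for $\{i,j,k\}=\{1,2,3\}$. Let $\Sigma$ be the set of the $13$ points other than $o$. Let $\A$ consist of the lines joining two points of $\Sigma$ together with the four lines $or_j$. The lines of $\A$ through $o$ are
$$m_i:=a_ib_i\quad(i=1,2,3),\qquad m_{3+j}:=or_j\quad(j=1,\dots,4).$$
We choose coordinates $(u_1:u_2:w)$ with $o=(0:0:1)$, so the $m_i$ are pairwise non-proportional forms in $u_1,u_2$.

Next, we take a second copy of the plane and a vector $0\neq e\in\CC^2$ with $m_1(e)=0$. We set
$$\tilde m_i:=m_i\quad(i=1,2,4,5),\qquad \tilde m_i:=m_i-m_i(e)\,w\quad(i=1,3,6,7);$$
the two definitions of $\tilde m_1$ agree. The first four lines pass through $p:=(0:0:1)$, and the last four pass through $p':=(e_1:e_2:1)$. These are the only multiple points of $\A':=\{w,\tilde m_1,\dots,\tilde m_7\}$, and each lies on exactly four lines.

\begin{constr}
 Let $Z:=K(\A)$, $V:=K(\A')$, and $D:=F(m_1,\dots,m_7)$. We embed $D$ in $Z$ as one of the exceptional curves over $o$, and in $V$ as the curve $\{\zeta_w=0\}$. We set $X_0:=Z\cup_DV$.
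\end{constr}

The second embedding exists because $\tilde m_i\equiv m_i$ modulo $w$. It exhibits $D$ as a hyperplane section of $\overline K(\A')$ which avoids the singular points, so $N_{D/V}\cong\cO_D(1)$. By (K2), we have $N_{D/Z}\cong\cO_D(-1)$. Hence $X_0$ is $d$-semistable.

\begin{lemma}\label{ample}
 The dualizing sheaf of $X_0$ is ample. In particular, $X_0$ is projective.
\end{lemma}
\begin{proof}
 We have to show that $K_V+D$ and $K_Z+D$ are ample. By (K2), the canonical class of a Kummer cover is the pullback of $K_W+\frac45\Delta$. Thus $K_V+D$ is the pullback of the ample class
 $$K_W+\tfrac45\Delta+\tfrac15H=\tfrac{18}{5}H-\tfrac75(E_p+E_{p'}).$$

 The arrangement $\A$ contains the six sides of a quadrangle. Every line meets the sides different from itself in at least three distinct points. Therefore, every component $C$ of $\Delta(\A)$ meets the other components in $k\geq3$ points. Since $C$ is smooth and rational with $C^2\leq1$, we get
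 $$(K_W+\tfrac45\Delta)\cdot C=-2-\tfrac15C^2+\tfrac45k>0.$$
 The morphism $g:Z\to B$ to the ball quotient of the quadrangle is \'etale outside $\Delta(\A)$. Hence $K_Z$ is the sum of $g^*K_B$ and an effective divisor supported over $\Delta(\A)$, where $K_B$ is ample. It follows that $K_Z$ is big and has positive degree on every curve. The same holds for $K_Z+D$, whose degree on $D$ is $\deg K_D>0$. We conclude by Nakai's criterion.
\end{proof}

\subsubsection*{Frames}

Let $\Sigma^+:=\Sigma\sqcup\{p,p'\}$. We write $\bar x:=x$ for $x\in\Sigma$, and $\bar p:=\bar p':=o$.

\begin{defn}
 A \emph{frame} is a subset $Q\subset\Sigma^+$ of one of the following types:
 \begin{itemize}
  \item four points of $\Sigma$, no three of which are collinear;
  \item $\{p,r_1,r_2,x\}$ with $x\in\{a_1,b_1,a_2,b_2\}$;
  \item $\{p',r_3,r_4,x\}$ with $x\in\{a_1,b_1,a_3,b_3\}$.
 \end{itemize}
 Two frames are \emph{neighbors} if they have three points in common.
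\end{defn}

\begin{lemma}\label{chain}
 Any two frames are joined by a chain of neighbors. If both contain $x$, then the chain can be chosen among the frames containing $x$.
\end{lemma}
\begin{proof}
 The frames containing $p$ are mutual neighbors, and so are those containing $p'$. No $r_j$ lies in a collinear triple. Thus we may replace $p$ or $p'$ by a missing $r_j$, and in a frame contained in $\Sigma$, we may replace any point by a missing $r_j$. Keeping a given $x\in\Sigma$, we reach a frame which consists of $x$ and three of the $r_j$. These frames are equal or neighbors to each other and to $Q_0:=\{r_1,\dots,r_4\}$.
\end{proof}

\subsubsection*{Maps to Curves and to Ball Quotients}

We set $\C_x:=\A_x$ for $x\in\Sigma$, and
$$\C_p:=\{m_1,m_2,m_4,m_5\},\qquad \C_{p'}:=\{m_1,m_3,m_6,m_7\}.$$
For $x\in\Sigma^+$, the morphism $Z\to F_x:=F(\C_x)$ extends to a morphism
$$f_x:X_0\to F_x.$$
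If $x\in\Sigma$, then the projection from $x$ is defined at $o$, so $D$ is contracted, and we extend by a constant on $V$. If $x\in\{p,p'\}$, then the forms $m_i\in\C_x$ satisfy the same linear relations as the corresponding $\tilde m_i$. Thus forgetting coordinates gives a morphism $V\to F_x$, which agrees with the given one on $D$.

For a frame $Q$, the four points $\bar x$ with $x\in Q$ are in general position, and the six lines joining them form a subset $\A_Q\subset\A$. We set $B_Q:=K(\A_Q)$ and $W_Q:=W(\A_Q)$, and we write $E_x\subset W_Q$ for the exceptional curve over $\bar x$. The three lines of $\A_Q$ through $\bar x$ lie in $\C_x$. They define a curve $F_{Q,x}$ with forgetful maps $f_{Q,x}:B_Q\to F_{Q,x}$ and $\mathrm{pr}:F_x\to F_{Q,x}$.

\begin{lemma}\label{gQ}
 The morphism $Z\to B_Q$ extends to a morphism $g_Q:X_0\to B_Q$ which maps $V$ into the fiber over $o\in\PP^2$ and satisfies
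 \begin{equation}\label{compat}
  f_{Q,x}\circ g_Q=\mathrm{pr}\circ f_x\qquad\text{for all }x\in Q.
 \end{equation}
\end{lemma}
\begin{proof}
 Equation \eqref{compat} holds on $Z$. If $Q\subset\Sigma$, then $D$ is contracted in $B_Q$, and we extend by a constant. If $Q$ contains $y\in\{p,p'\}$, then $D$ maps to an exceptional curve over $o$, which $f_{Q,y}$ identifies with $F_{Q,y}$. We map $V$ to this curve by $\mathrm{pr}\circ f_y$, so \eqref{compat} holds for $y$. For $x\in Q\cap\Sigma$, both sides of \eqref{compat} are constant on $V$ and agree on $D$.
\end{proof}

Let $\lambda\in H^2(X_0)$ be the pullback of $H$ along the map $X_0\to\PP^2$ which contracts $V$ to $o$. Let $\theta_x\in H^2(X_0)$ be the pullback of the class of a point along $X_0\to F_x\to\PP^1$. By Lemma~\ref{gQ}, pulling back along $X_0\to B_Q\to W_Q$ gives
\begin{equation}\label{classes}
 H\mapsto\lambda,\qquad H-E_x\mapsto\theta_x\qquad(x\in Q).
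\end{equation}
The class $\varepsilon:=\theta_p-\theta_{p'}$ records that $p\neq p'$. It vanishes on $Z$, where both terms come from the pencil through $o$. On $V$, it is the pullback of $E_{p'}-E_p$. Altogether,
\begin{equation}\label{degrees}
 (g_Q)_*[Z]\neq0,\qquad (g_Q)_*[V]=0,\qquad \langle\varepsilon^2,[Z]\rangle=0,\qquad\langle\varepsilon^2,[V]\rangle=-2\cdot5^7.
\end{equation}

\section{From Continuous to Holomorphic Maps}\label{siu-sec}

In this section, we turn topological data on a test manifold into holomorphic data. Let $\widehat X\supset X_0$ be an aspherical space obtained by attaching cells of dimension at least $3$. The restriction $H^2(\widehat X)\to H^2(X_0)$ is injective. Since $B_Q$, $F_x$ and $F_{Q,x}$ are aspherical, the maps $g_Q$ and $f_x$ extend to $\widehat X$, and \eqref{compat} holds there up to homotopy. The classes $\lambda,\theta_x,\varepsilon$ lie in $H^2(\widehat X)$ and satisfy \eqref{classes}. We keep the notation.

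\begin{defn}
 A continuous map $h:U\to\widehat X$ is \emph{non-degenerate} if $(g_Q\circ h)^*:H^2(B_Q)\to H^2(U)$ is injective for every frame $Q$.
\end{defn}

In this case, $H^2(W_Q)\to H^2(U)$ is injective as well.

Our analytic input is the following form of Siu's rigidity theorem \cite{Siu}. Let $Y$ be a connected compact K\"ahler manifold, and let $B$ be a compact ball quotient. Every continuous map $Y\to B$ is homotopic to a harmonic map by \cite{ES}. If a harmonic map has real rank greater than $2$ at some point, then it is holomorphic or antiholomorphic. Otherwise it factors through a point, a circle, or a compact Riemann surface. See \cite[\S7]{CT} and \cite[Ch.~6]{ABCKT}.

\begin{lemma}\label{siu}
 A continuous map $Y\to B_Q$ which is injective on $H^2$ is homotopic to a surjective map which is holomorphic or antiholomorphic.
\end{lemma}
\begin{proof}
 Since $b_2(B_Q)\geq5$, the harmonic representative does not factor through a point, a circle, or a Riemann surface. It is thus holomorphic or antiholomorphic of real rank $4$ at some point, hence surjective.
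\end{proof}

\begin{lemma}\label{curve}
 Let $F$ be a compact Riemann surface of genus at least $2$. Two surjective holomorphic maps $Y\to F$ which agree on $H^1$ are equal.
\end{lemma}
\begin{proof}
 They agree on holomorphic $1$-forms, so their compositions with $F\subset\mathrm{Jac}(F)$ differ by a translation. This translation preserves $F$. It induces an automorphism of $F$ which acts trivially on $H^1(F)$, and such an automorphism is the identity.
\end{proof}

\begin{prop}\label{holo}
 Let $U$ be a compact K\"ahler manifold or a quasi-projective surface, smooth and connected, and let $h:U\to\widehat X$ be non-degenerate. Then there are a compact K\"ahler manifold $Y$, which contains $U$ or its complex conjugate as a Zariski open dense subset, and surjective holomorphic maps $\psi_Q:Y\to B_Q$ such that:
 \begin{enumerate}
  \item[(a)] $\psi_Q|_U$ is homotopic to $g_Q\circ h$;
  \item[(b)] the pullback $\vartheta_x\in H^2(Y)$ of $H-E_x$ along $Y\to B_Q\to W_Q$ does not depend on the frame $Q\ni x$.
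 \end{enumerate}
\end{prop}
\begin{proof}
 First, there are \emph{continuous} maps with (a) and (b). If $U$ is compact, we take $Y=U$ and use \eqref{classes}. Otherwise we use Lemma~\ref{extend} in the Appendix. By Lemma~\ref{siu}, we may assume each $\psi_Q$ surjective and either holomorphic or antiholomorphic. Let $\omega$ be a K\"ahler form and $n=\dim Y$. For $x\in Q$, the number $\int_Y\vartheta_x\,\omega^{n-1}$ is positive in the first case and negative in the second. By (b) and Lemma~\ref{chain}, the same case occurs for all frames. We replace $Y$ by its conjugate if necessary.
\end{proof}

\section{Recovering the Plane}\label{plane-sec}

We now prove the statement on which everything else rests.

\begin{thm}\label{key}
 Let $U$ be a test manifold, and let $h:U\to\widehat X$ be non-degenerate. Then $h^*\varepsilon=0$.
\end{thm}

We have $\dim U\geq2$ because $b_2(U)\geq5$. If $U$ is quasi-projective, then a general linear section $U'\subset U$ of dimension two has the same fundamental group by \cite[II.1.2]{GM}. The classes pulled back from $\widehat X$ lie in $H^2(\pi_1(U))$, which injects into both $H^2(U)$ and $H^2(U')$. Thus we may replace $U$ by $U'$, and Proposition~\ref{holo} applies. We write
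$$\chi_Q:Y\xrightarrow{\psi_Q}B_Q\to W_Q\to\PP^2.$$

The first step is an instance of a classical fact from web geometry: a planar $3$-web has at most one abelian relation up to scaling.

\begin{lemma}\label{web}
 Let $Q$ and $Q'$ be neighbors with common points $x,y,z$. Then $\chi_{Q'}=\beta\circ\chi_Q$ for an element $\beta\in\mathrm{PGL}_3(\CC)$ which fixes $\bar x,\bar y,\bar z$.
\end{lemma}
\begin{proof}
 Let $l_x,l_y,l_z$ be the sides of the triangle opposite to $\bar x,\bar y,\bar z$. We set
 $$v_x:=\chi_Q^*(l_y/l_z),\qquad v_y:=\chi_Q^*(l_z/l_x),\qquad v_z:=\chi_Q^*(l_x/l_y),$$
 and we define $v'_x,v'_y,v'_z$ in the same way from $\chi_{Q'}$. Since $l_y/l_z$ is the projection from $\bar x$, both $v_x$ and $v'_x$ are holomorphic maps $Y\to\PP^1$ whose fibers have class $\vartheta_x$. In particular, $\vartheta_x^2=0$. For an area form $\sigma$ on $\PP^1$, this gives
 $$\int_Yv_x^*\sigma\wedge (v'_x)^*\sigma\wedge\omega^{n-2}=0.$$
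 The integrand is non-negative, and it is positive where $dv_x\wedge dv'_x\neq0$. Hence
 $$d\log v'_x=\mu_x\cdot d\log v_x$$
 for a meromorphic function $\mu_x$. Differentiating gives $d\mu_x\wedge dv_x=0$. The same holds for $y$ and $z$.

 Now $v_xv_yv_z=1=v'_xv'_yv'_z$, and $dv_x\wedge dv_y\neq0$ because $\chi_Q$ is surjective. It follows that $\mu_x=\mu_y=\mu_z=:\mu$. From $d\mu\wedge dv_x=d\mu\wedge dv_y=0$, we see that $\mu$ is constant. Taking residues, we find $\mathrm{div}(v'_x)=\mu\cdot\mathrm{div}(v_x)$, so $\mu$ is rational. The divisors of zeros and of poles of both functions have the class $\vartheta_x\neq0$, so $\mu=\pm1$.

 If $\mu=1$, then each $v'$ is a constant multiple of the corresponding $v$, which is the claim. If $\mu=-1$, then $\chi_{Q'}$ is the composition of $\chi_Q$ with a quadratic Cremona transformation based at $\bar x,\bar y,\bar z$. This transformation is a morphism on $W_Q$ and pulls $H$ back to $2H-E_x-E_y-E_z$. On the other hand, $\chi_Q^*H$ and $\chi_{Q'}^*H$ both restrict to $h^*\lambda$ on $U$. Thus $H-E_x-E_y-E_z\in H^2(W_Q)$ maps to zero in $H^2(U)$, which contradicts non-degeneracy.
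\end{proof}

Let $\chi:=\chi_{Q_0}$. By Lemmas~\ref{chain} and~\ref{web}, we have
$$\chi=\alpha_Q\circ\chi_Q$$
for every frame $Q$, with a unique $\alpha_Q\in\mathrm{PGL}_3(\CC)$. By the same lemmas, the point
$$x^*:=\alpha_Q(\bar x)\in\PP^2$$
does not depend on the frame $Q\ni x$. We have thus placed all of $\Sigma^+$ in one plane, and the points of each frame are in general position. The maps to curves show that collinearity is preserved as well.

\begin{lemma}\label{collinear}
 Let $Q=\{x,y,r_i,r_j\}$ and $Q'=\{x,y',r_i,r_j\}$ be frames such that $\bar x,\bar y,\bar y'$ lie on a line $L$. Then $x^*,y^*,y'^*$ are collinear.
\end{lemma}
\begin{proof}
 The arrangements $\A_Q$ and $\A_{Q'}$ have the same three lines through $\bar x$, so $F_{Q,x}=F_{Q',x}$. By \eqref{compat}, the maps $f_{Q,x}\circ\psi_Q$ and $f_{Q',x}\circ\psi_{Q'}$ are homotopic on $U$. Since $H^1(Y)\to H^1(U)$ is injective, they are equal by Lemma~\ref{curve}. Hence $\chi_Q$ and $\chi_{Q'}$ have the same composition with the projection from $\bar x$. This means that $\alpha_Q^{-1}\alpha_{Q'}$ preserves every line through $\bar x$. The line $\alpha_Q(L)=\alpha_{Q'}(L)$ then contains the three points.
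\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
 Consider the nine points $a_i,b_i,c_i$. A non-collinear triple among them forms a frame together with $r_1$, so it stays non-collinear under $x\mapsto x^*$. A collinear triple stays collinear by Lemma~\ref{collinear}. Thus $a_1^*a_2^*a_3^*$ and $b_1^*b_2^*b_3^*$ are triangles whose corresponding sides are distinct and meet in the collinear points $c_k^*$. By Desargues' theorem, the three distinct lines $L_i:=a_i^*b_i^*$ have a common point.

 Lemma~\ref{collinear} with $r_1,r_2$ gives $p^*\in L_1\cap L_2$, and with $r_3,r_4$ it gives $p'^*\in L_1\cap L_3$. Therefore $p^*=p'^*$.

 For a frame $Q\ni p$, the scheme-theoretic fiber $\chi^{-1}(p^*)=\chi_Q^{-1}(o)$ is the pullback of $E_p\subset W_Q$. It is a divisor on $Y$ whose class restricts to $h^*(\lambda-\theta_p)$ on $U$ by \eqref{classes}. The same argument with $p'$ shows that the class of this divisor restricts to $h^*(\lambda-\theta_{p'})$. Hence $h^*\varepsilon=0$.
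\end{proof}

\begin{rem}
 The inclusion of $Z$ is non-degenerate, and $\varepsilon$ is non-zero on $V$. Theorem~\ref{key} says that no \emph{connected} K\"ahler manifold has both properties. The manifold $M$ does.
\end{rem}

\section{Obstructions to Smoothing}\label{proof-sec}

We deduce the results of the introduction. Recall that a continuous map to a closed oriented connected $4$-manifold which is non-zero on $H_4$ is injective on cohomology, by Poincar\'e duality.

\begin{proof}[Proof of Theorem~\ref{main}]
 The surface $X_0$ is $d$-semistable with ample dualizing sheaf by Section~\ref{constr-sec}.

 (1) Suppose that the image of $h_*:H_4(U)\to H_4(X_0)$ lies in neither summand. Then there is a class $\xi$ with $h_*\xi=a[Z]+b[V]$ and $ab\neq0$. By \eqref{degrees}, we have $(g_Q\circ h)_*\xi\neq0$ for every frame, so $h$ is non-degenerate. If $U$ is a compact complex surface, then it is K\"ahler by Lemma~\ref{non-kahler}. Thus $h^*\varepsilon=0$ by Theorem~\ref{key}. This contradicts $\langle h^*\varepsilon^2,\xi\rangle=-2\cdot5^7\,b$. The statement on $M$ follows from $\kappa_*[M]=[Z]+[V]$.

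 (2) Suppose that $\rho:\pi_1(U)\to\pi_1(M)$ induces an injection on $H^2$, and let $h:U\to\widehat X$ induce $\kappa_*\circ\rho$. The group $H^2(\pi_1(M))$ injects into both $H^2(M)$ and $H^2(U)$, so $h^*$ and $\kappa^*$ have the same kernel on $H^2(\widehat X)$. By \eqref{degrees}, each $g_Q\circ\kappa$ has non-zero degree, and $\kappa^*\varepsilon\neq0$. Hence $h$ is non-degenerate and $h^*\varepsilon\neq0$, contradicting Theorem~\ref{key}. For the last statement, note that restriction to a subgroup of finite index and pullback along a retraction are both injective on rational cohomology.
\end{proof}

Given a proper flat family over a disc, a neighborhood of the central fiber $Y_0$ deformation retracts onto $Y_0$. For small $s$, this gives a continuous specialization map $\mathrm{sp}:Y_s\to Y_0$. It sends the fundamental class of $Y_s$ to the class $[Y_0]$ of the central fiber, counted with multiplicities.

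\begin{proof}[Proof of Corollary~\ref{no-cover}]
 (1) The total space of such a family is irreducible. By Chow's lemma and resolution of singularities, we may assume that it is smooth, and projective over the curve. The reduced central fiber still has a surjective morphism $g$ to $X_0$. The general fiber $Y_s$ is now a connected projective manifold of some dimension $n\geq2$. For a relatively ample class $\omega$, we have
 $$(g\circ\mathrm{sp})_*\big(\omega^{n-2}\cap[Y_s]\big)=g_*\big(\omega^{n-2}\cap[Y_0]\big)=a[Z]+b[V].$$
 Each component of $Y_0$ contributes a non-negative multiple of $[Z]$ or of $[V]$, and the multiple is positive if its image is a surface. Since $g$ is surjective, $a,b>0$. This contradicts Theorem~\ref{main}.

 (2) By \cite[Thm.~1.1]{Felten}, a solution over $A$ gives a log smooth deformation over $A$. By \cite[Thm.~8.7]{Kato}, the log smooth deformation functor has a hull $R$, so we get a homomorphism $R\to A$ of $\CC[[t]]$-algebras. It therefore suffices to prove that $t$ is nilpotent in $R$.

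 Otherwise, $R$ has a one-dimensional quotient domain in which $t\neq0$. Its normalization gives a local homomorphism $R\to\CC[[s]]$ which sends $t$ to a series $\tau$ of finite order $N$. We obtain a formal flat deformation of $Y_0$ with local equations $z_1\cdots z_k=\tau(s)$. Thus $s^N$ lies in its Jacobian ideal, i.e., in the second Fitting ideal of its relative differentials.

 This formal deformation is induced by a formal arc in the base of a versal analytic deformation of $Y_0$, which exists by \cite{Grauert}. By \cite{Artin}, there is a convergent arc which agrees with it modulo $s^{N+1}$. Let $J$ be the Jacobian ideal of the resulting family over a disc. Along $Y_0$, we have $s^N\in J+(s^{N+1})$ and hence $s^N\in J$. So $Y_s$ is a smooth compact complex surface for small $s\neq0$. It is connected because $h^0(\cO_{Y_0})=1$. As before, $(g\circ\mathrm{sp})_*[Y_s]=a[Z]+b[V]$ with $a,b>0$, which contradicts Theorem~\ref{main}.
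\end{proof}

\begin{proof}[Proof of Corollary~\ref{cofinal}]
 Let $P$ be the given variety. We choose finite surjective morphisms $X_0\times\PP^{n-2}\to\PP^n$ and $P\to\PP^n$, and we compose the latter with a general automorphism of $\PP^n$. Let $Y_0$ be a connected component of the fiber product. It is finite and flat over $X_0\times\PP^{n-2}$, so it maps onto $X_0$, and it maps finitely onto $P$. By Kleiman's transversality theorem, the preimages of $Z$, $V$ and $D$ in $Y_0$ are smooth. The two normal bundles of the double locus are the pullbacks of $N_{D/Z}$ and $N_{D/V}$, so $Y_0$ is $d$-semistable.
\end{proof}

\section{Appendix}

\subsection{Loops at Infinity}

We supply the part of Proposition~\ref{holo} which is needed only for non-compact $U$. We use the following theorem of Arapura \cite[\S V.1]{Arapura}, see also \cite[Thm.~6.2]{DPS}. Let $U$ be smooth, connected and quasi-projective, and consider the locus of rank one local systems on $U$ with non-zero $H^1$. Every positive-dimensional irreducible component of this locus through the trivial local system has the form $k^*H^1(\Gamma,\CC^*)$ for a surjective morphism $k:U\to\Gamma$ to a smooth curve.

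\begin{lemma}\label{extend}
 Let $U$ be a smooth connected quasi-projective surface, and let $h:U\to\widehat X$ be non-degenerate. Let $Y\supset U$ be a smooth projective compactification with simple normal crossing boundary $\bigcup\Delta_i$. Then there are continuous maps $\psi_Q:Y\to B_Q$ which satisfy (a) and (b) of Proposition~\ref{holo}.
\end{lemma}
\begin{proof}
 \emph{Step 1: Pencils.} Let $x\in\Sigma^+$. Since $h^*\theta_x\neq0$, the map $f_x\circ h$ is injective on $H^2(F_x)$, and hence on $H^1(F_x)$. The image of $\pi_1(U)$ in $\pi_1(F_x)$ is therefore not free, so it has finite index and is a surface group of genus at least $2$. Every character of such a group has non-zero $H^1$, and inflation to $\pi_1(U)$ is injective on $H^1$. We apply Arapura's theorem to a component containing the characters pulled back from $F_x$. This gives a morphism $k_x:U\to\Gamma_x$ with
 $$(f_x\circ h)^*H^1(F_x)\subset k_x^*H^1(\Gamma_x).$$
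 The cup product is non-zero on the left hand side, so $\Gamma_x$ is compact of positive genus. Thus $k_x$ extends to $Y$. Let $\Phi_x\in H^2(Y)$ be the class of a fiber. Its restriction to $U$ is a non-zero multiple of $h^*\theta_x$.

 \emph{Step 2: Extension.} Fix a frame $Q$, and let $\rho:\pi_1(U)\to\pi_1(B_Q)$ be the induced map. Every non-trivial element of $\pi_1(B_Q)$ has positive translation length on the ball and infinite cyclic centralizer. Let $\gamma_i$ be a meridian of $\Delta_i$, let $\delta_i\geq0$ be the translation length of $\rho(\gamma_i)$, and set $\Theta:=\sum\delta_i\Delta_i$. We show that $\Theta=0$.

 Suppose $\delta_i>0$. Let $N_i\subset U$ be the normal circle bundle of $\Delta_i$ over the complement of small discs around the double points of the boundary. Since $\gamma_i$ is central in $\pi_1(N_i)$, the group $\rho(\pi_1(N_i))$ is infinite cyclic. In $H_1(N_i,\mathbb Z)$, the sum of $\Delta_i^2\cdot\gamma_i$ and the meridians of the other branches at these double points is zero, see \cite{Mumford}. On an infinite cyclic group, the translation length is a multiple of the absolute value. Hence
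 $$|\Delta_i^2|\,\delta_i\leq\sum_{j\neq i}(\Delta_i\cdot\Delta_j)\,\delta_j,$$
 and so $\Theta\cdot\Delta_i\geq0$. Summing over all $i$ with $\delta_i>0$, we get $\Theta^2\geq0$.

 For $x\in Q$ and $\delta_i>0$, the curve $\Delta_i$ is contracted by $k_x$. Otherwise $H^1(\Gamma_x)\to H^1(N_i)$ would be injective. Then $H^1(F_{Q,x})\to H^1(N_i)$ would be injective by \eqref{compat} and Step~1, although it factors through the cohomology of a cyclic group. Thus $\Theta\cdot\Phi_x=0$. For distinct $x,y\in Q$, the nef classes $\Phi_x$ and $\Phi_y$ are not proportional because $h$ is non-degenerate. By the Hodge index theorem, we find $(\Phi_x+\Phi_y)^2>0$, and then that $\Theta$ is numerically trivial. Since $\Theta$ is effective, $\Theta=0$.

 So $\rho$ kills all meridians and factors through $\pi_1(Y)$. Since $B_Q$ is aspherical, we obtain $\psi_Q$ with (a).

 \emph{Step 3: Independence of the frame.} The pullback of $H-E_x$ to $Y$ is a product of two classes coming from $H^1(F_{Q,x})$. These lie in $k_x^*H^1(\Gamma_x)$ by Step~1, because $H^1(Y)\to H^1(U)$ is injective. Hence the pullback is a multiple of $\Phi_x$. The multiple is determined by the restriction $h^*\theta_x$ to $U$, which does not depend on $Q$.
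\end{proof}

\subsection{Non-K\"ahler Surfaces}

The following consequence of the classification of surfaces is well known. We include the argument for convenience.

\begin{lemma}\label{non-kahler}
 A connected compact complex surface $U$ with a continuous map of non-zero degree to $B_Q$ is K\"ahler.
\end{lemma}
\begin{proof}
 A non-K\"ahler surface either has $b^+=0$ or is elliptic, see \cite[Ch.~IV, VI]{BHPV}. The intersection form of $B_Q$ is indefinite, and a non-zero multiple of it embeds into that of $U$. This excludes $b^+=0$.

 If $U$ is elliptic, then the fundamental group of a general fiber maps onto an abelian normal subgroup of $\pi_1(U)$. The quotient is the orbifold fundamental group of the base curve. The image of $\pi_1(U)$ in $\pi_1(B_Q)$ has finite index, so it has no non-trivial abelian normal subgroup. Thus $\pi_1(U)\to\pi_1(B_Q)$ factors through the orbifold group, whose rational cohomology vanishes in degree $4$. Since $B_Q$ is aspherical, the degree is zero, a contradiction.
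\end{proof}

\end{document}
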